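\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathfrak G}

\begin{document}

\title{Large partial quotients\\ and values of complex binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Dani and
Nogueira that $(x-\zeta_1y)(x-\zeta_2y)$ takes a dense set of values on pairs
of Gaussian integers whenever $\zeta_1$ or $\zeta_2$ has a generic Hurwitz
continued fraction expansion. The proof consists of one change of variables,
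one inequality and multiplication by squares. It needs only that the partial
quotients be unbounded, and for distinct roots this condition is shown to be
necessary as well. The same change of variables gives density over coprime
pairs in the generic case, and the Lagrange theorem on quadratic surds.
\end{abstract}

\section{Introduction}

Continued fractions with Gaussian integers as partial quotients were studied
by Hurwitz \cite{H} in 1887, for the nearest integer algorithm. Dani and
Nogueira \cite{DN} developed a theory for much more general expansions, and
applied it to a question arising from the Oppenheim conjecture. By work of
Borel and Prasad \cite{BP}, extending that of Margulis, a nondegenerate complex
quadratic form in at least three variables has dense values at Gaussian
integer points unless it is proportional to a form over $\Q(i)$. In two
variables this fails. The concluding result of \cite{DN}, Corollary~8.8 there,
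asserts that the values of $(x-\zeta_1y)(x-\zeta_2y)$ are nevertheless dense
if one of the roots is \emph{generic}, in the sense that its Hurwitz expansion
contains every admissible block. The other root may be any complex number.

The proof in \cite{DN} has several stages. A study of forbidden blocks shows
that the denominators of the convergents increase, and do so exponentially.
This is used to find the limits of projective transformations attached to
blocks and reversed blocks. Finally admissible blocks are joined together so
that forms equivalent to the given one approach each member of a large family
of forms. We know of no other proof in the literature; the recent paper
\cite{SSSZ} also refers to the result as an application of growth estimates.

The purpose of this article is to show that all these stages can be omitted.
We write the form in such a way that a step of the algorithm changes, besides
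the root, just one coefficient, and changes it by a contraction. The
coefficient is a value of the form, and it is small whenever the partial
quotient is large. Small nonzero values are enough for density, since they may
be multiplied by squares of Gaussian integers. Convergents do not enter, and
no result about continued fractions is assumed.

The ingredients have precedents. The change of variables is, up to a unit, the
classical one from the reduction theory of Lagrange and Gauss. Multiplying
small values by squares is a familiar device in work on the Oppenheim
conjecture; see \cite{B} and \cite{BP}. Our bound on the coefficient is a
version of the bound for $q_n(q_nz-p_n)$, where $p_n/q_n$ are the convergents
of $z$. For the Hurwitz algorithm the latter is usually deduced from the
monotonicity of $|q_n|$, and the best constant is due to Lakein \cite{La}.
Using these results Hines \cite{Hi} showed that the badly approximable numbers
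are those with bounded partial quotients. Martin \cite[\S 4]{M} obtained such
estimates without monotonicity, for algorithms over arbitrary imaginary
quadratic rings. These two papers are the closest to the present one. Their
results could be combined with Lemma~\ref{squares} below to obtain the density
theorem, though we have not seen this noted; Proposition~\ref{key} replaces
the approximation theory involved by a direct computation.

In \S 2 we fix notation, and in \S 3 we carry out the change of variables. In
\S 4 we deduce the density theorem for unbounded partial quotients and a wide
class of expansions; see Theorem~\ref{main}. The theorem of Dani and Nogueira
is Corollary~\ref{generic}, and its proof is complete at that point. The last
two sections are complements. In \S 5 we prove a converse and consider coprime
pairs, and in \S 6 we recover the Lagrange theorem of \cite{DN}. The results of
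\cite{DN} on growth of denominators, on sequence spaces and on the size of the
set of generic numbers are neither used nor reproved.

\section{Preliminaries on expansions}

We write $\G$ for the ring of Gaussian integers and $\C'$ for
$\C\setminus\Q(i)$. Let $0<r<1$. By an \emph{$r$-expansion} of $z\in\C'$ we
mean a sequence $\{a_n\}_{n=0}^\infty$ in $\G$ such that the numbers given by
$$z_0=z,\qquad u_n=z_n-a_n,\qquad z_{n+1}=u_n^{-1}$$
satisfy $|u_n|\leq r$ for all $n\geq 0$. All the $z_n$ lie in $\C'$, so no
$u_n$ vanishes. The $a_n$ are called the \emph{partial quotients}, and,
following \cite{DN}, $\{z_n\}$ is called the \emph{iteration sequence}.

The \emph{Hurwitz expansion} is obtained by taking for $a_n$ the Gaussian
integer nearest to $z_n$, with a fixed rule for ties. It is an $r$-expansion
with $r=1/\sqrt2$. The procedure applies also to $z\in\Q(i)$, if we stop when
$u_n=0$.

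\section{Associated quadratic forms}

Let an $r$-expansion of $z\in\C'$ be given, and let $c,d\in\C$. We define
\begin{equation}\label{rec}
c_0=c,\qquad c_{n+1}=u_n(d-u_nc_n),
\end{equation}
and introduce the linear and quadratic forms
$$L_n=x-z_ny,\qquad Q_n=c_nL_n^2+d\,yL_n .$$
Let $g_n(x,y)=(i(a_nx+y),\,ix)$. This map belongs to $SL(2,\G)$, and hence
permutes $\G^2$.

\begin{proposition}\label{key}
For all $n\geq0$ the following hold:

i) $Q_n\circ g_n=Q_{n+1}$, and consequently $c_n\in Q_0(\G^2)$;

ii) $|c_n|\leq M$, where $M=\max\{|c|,\ r|d|/(1-r^2)\}$.
\end{proposition}

\begin{proof}
i) We have
\begin{equation}\label{lin}
L_n\circ g_n=i(y-u_nx)=-iu_nL_{n+1}.
\end{equation}
Since $u_nx=u_nL_{n+1}+y$, this gives
$$Q_n\circ g_n=-c_nu_n^2L_{n+1}^2+d\,u_nxL_{n+1}
=(du_n-c_nu_n^2)L_{n+1}^2+d\,yL_{n+1}=Q_{n+1}.$$
Thus all the $Q_n$ have the same set of values on $\G^2$, and it contains
$Q_n(1,0)=c_n$.

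ii) We have $|c_0|\leq M$, and if $|c_n|\leq M$ then
$|c_{n+1}|\leq r|d|+r^2M\leq M$.
\end{proof}

\section{Application to density of values}

\begin{lemma}\label{squares}
If a complex binary quadratic form $Q$ takes arbitrarily small nonzero values
on $\G^2$, then $Q(\G^2)$ is dense in $\C$.
\end{lemma}

\begin{proof}
Let $t\in\C$, and let $v\in\G^2$ with $Q(v)\neq0$. Write $t=\tau^2$ and
$Q(v)=s^2$, and choose $k\in\G$ with $|k-\tau/s|\leq1$. Then
$$|Q(kv)-t|=|ks-\tau|\,|ks+\tau|\leq |s|\,(2|\tau|+|s|),$$
and by hypothesis $|s|$ can be made as small as we please.
\end{proof}

\begin{theorem}\label{main}
Suppose that $z\in\C'$ has an $r$-expansion, for some $r<1$, with unbounded
partial quotients. Then for every $w\in\C$ the values of
$Q(x,y)=(x-zy)(x-wy)$ on $\G^2$ are dense in $\C$.
\end{theorem}

\begin{proof}
Take $c=1$ and $d=z-w$ in \S 3, so that $Q_0=Q$. By Proposition~\ref{key},
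$\{c_n\}$ is a bounded sequence in $Q(\G^2)$. As
$|u_n|^{-1}\geq|a_{n+1}|-1$, there is a subsequence along which $u_n\to0$.
Along it
$$c_{n+1}/u_n=d-u_nc_n\to d .$$
Hence these $c_{n+1}$ tend to $0$, and if $d\neq0$ they are eventually
nonzero. If $d=0$ then $c_{n+1}=-u_n^2c_n$ for all $n$, so no $c_n$ is zero.
In either case Lemma~\ref{squares} applies.
\end{proof}

We now recall the definition of generic numbers from \cite[\S 8]{DN}. Let $S$
be the open square $|\mathrm{Re}\,u|<\frac12$, $|\mathrm{Im}\,u|<\frac12$. A
block $(b_1,\dots,b_l)$ of Gaussian integers of absolute value greater than
$1$ is \emph{admissible} if the set of points of $S$ whose Hurwitz expansion
begins with $0,b_1,\dots,b_l$ has nonempty interior. A number in $\C'$ is
\emph{generic} if every admissible block appears as a string of consecutive
terms of its Hurwitz expansion.

\begin{corollary}[Dani and Nogueira]\label{generic}
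Let $\zeta_1,\zeta_2$ be complex numbers, at least one of which is generic.
Then $\{(x-\zeta_1y)(x-\zeta_2y)\mid x,y\in\G\}$ is dense in $\C$.
\end{corollary}

\begin{proof}
Let $b\in\G$ with $|b|\geq3$. For $u\in S$ we have $|b+u|>2$, so the numbers
$(b+u)^{-1}$, $u\in S$, form an open subset of $S$. Their Hurwitz expansions
begin with $0,b$, and hence the block $(b)$ is admissible. A generic number
therefore has unbounded partial quotients, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
When $c_n\neq0$ the two roots of $Q_n$ differ by $d/c_n$. Thus
Proposition~\ref{key}(ii) says that distinct roots stay uniformly apart under
the algorithm. A repulsion of this kind is used, along a subsequence, by
Lukyanenko and Vandehey \cite{LV}. For $c=0$ and $d=1$ one has
$c_{n+1}=(-1)^nq_n(q_nz-p_n)$, which is the link with the estimates mentioned
in \S 1. Dani and Sahasrabudhe \cite[\S 2]{DS} use a companion of
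\eqref{rec} for these quantities, involving $q_{n-1}/q_n$ in place of $u_n$.
The advantage of $u_n$ is that it is bounded by $r$ by definition.
\end{remark}

\section{Bounded partial quotients and coprime pairs}

We first show that, for distinct roots, Theorem~\ref{main} accounts for all
cases of density. The following fact is due, with a different constant, to
Hines \cite[Theorem~1]{Hi}; we deduce it from Proposition~\ref{key}.

\begin{proposition}\label{bad}
Let $z\in\C'$, and suppose that the iteration sequence of its Hurwitz
expansion satisfies $|z_n|\leq K$ for all $n$. Then $|y(x-zy)|\geq 1/(8K)$ for
all $x,y\in\G$ with $y\neq0$.
\end{proposition}

\begin{proof}
Take $c=0$ and $d=1$, so that $Q_0=y(x-zy)$ and $M=\sqrt2$. Let
$(x_0,y_0)=(x,y)$, $(x_{n+1},y_{n+1})=g_n^{-1}(x_n,y_n)$ and
$\ell_n=x_n-z_ny_n$. Then $\ell_0\neq0$, and by \eqref{lin} we have
$|\ell_{n+1}/\ell_n|=|z_{n+1}|\in[\sqrt2,K]$. If $|\ell_0|\geq\frac12$ the
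assertion is clear. Otherwise there is an $n$ with
$|\ell_n|<\frac12\leq|\ell_{n+1}|$, and so $|\ell_n|\geq1/(2K)$. In particular
$\ell_n\notin\G$, which forces $y_n\neq0$. Hence
$$|Q_0(x,y)|=|Q_n(x_n,y_n)|=|\ell_n|\,|y_n+c_n\ell_n|
\geq\frac1{2K}\Big(1-\frac{\sqrt2}2\Big)>\frac1{8K},$$
as required.
\end{proof}

\begin{corollary}\label{iff}
Let $\zeta_1\neq\zeta_2$ and $Q(x,y)=(x-\zeta_1y)(x-\zeta_2y)$. Then $Q(\G^2)$
is dense in $\C$ if and only if at least one $\zeta_j$ lies in $\C'$ and has
unbounded Hurwitz partial quotients.
\end{corollary}

\begin{proof}
Sufficiency is given by Theorem~\ref{main}. Suppose that the condition fails.
Then there is a $\kappa>0$ such that all nonzero values of $y(x-\zeta_jy)$ on
$\G^2$, $j=1,2$, have absolute value at least $\kappa$. This follows from
Proposition~\ref{bad} if $\zeta_j\in\C'$, and by clearing the denominator if
$\zeta_j\in\Q(i)$. Let $x,y\in\G$ with $Q(x,y)\neq0$. If $y=0$ then
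$|Q(x,y)|\geq1$. If $y\neq0$, the two factors of $Q(x,y)$ differ by
$(\zeta_1-\zeta_2)y$, so one has absolute value at least
$|\zeta_1-\zeta_2||y|/2$, while the other has absolute value at least
$\kappa/|y|$. Thus $0$ is an isolated point of $Q(\G^2)$.
\end{proof}

Lemma~\ref{squares} produces pairs with a common factor. We next show that for
a generic root these can be avoided. Suppose that $r$-expansions of $z$ and
$z'$ share the terms $a_0,\dots,a_l$. Then
$z_j-z_j'=u_j-u_j'=u_ju_j'(z_{j+1}'-z_{j+1})$ for $j\leq l$, and therefore
\begin{equation}\label{close}
|z-z'|\leq r^{2l}|u_l-u_l'|\leq 2r^{2l}.
\end{equation}

\begin{proposition}\label{prim}
If $z$ is generic and $w\in\C$, then the values of $(x-zy)(x-wy)$ on coprime
pairs of Gaussian integers are dense in $\C$.
\end{proposition}

\begin{proof}
Use the Hurwitz expansion of $z$, with $c=1$ and $d=z-w$. As the $g_n$
preserve coprimality, it suffices to show that the numbers
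$$Q_n(k,1)=c_n(k-z_n)^2+d(k-z_n),\qquad k\in\G,\ n\geq0,$$
are dense. If $d=0$ then $0\neq c_n\to0$, and the proof of
Lemma~\ref{squares} applies, with $s^2=c_n$ and with $k-z_n$ in place of $k$.

Let $d\neq0$. We claim that every $\xi$ with $|\xi|>2$ lies in the closure of
$\{z_n\}$. We may assume that $\xi\in\C'$ and that no tie occurs in its Hurwitz
expansion $\{b_j\}$, since the excluded points lie on countably many lines and
circles. Each term of the iteration sequence of $\xi$ is then the inverse of a
point of $S$, and so is at distance more than $1$ from $0,\pm1,\pm i$; hence
$|b_j|>1$. For each $l$, the expansions of all points near $1/\xi$ begin with
$0,b_0,\dots,b_l$, by continuity. Thus $(b_0,\dots,b_l)$ is admissible and
occurs in the expansion of $z$, and the claim follows from \eqref{close}.

Given $t\in\C$ we can therefore choose indices $n_k$, $k\in\N$, such that
$k-z_{n_k}\to t/d$. Then $|z_{n_k}|\to\infty$. Since
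$|c_n|\leq(|d|+M)/|z_n|$ for $n\geq1$, by \eqref{rec}, we get $c_{n_k}\to0$,
and so $Q_{n_k}(k,1)\to t$.
\end{proof}

\section{Lagrange theorem}

A \emph{quadratic surd} is a number of degree two over $\Q(i)$. We conclude
with a proof of \cite[Corollary~4.6]{DN}. Confining the $z_n$ to the roots of
finitely many polynomials is the classical strategy, followed also in
\cite{DN}, \cite{DS} and \cite{N}. Here the polynomials are supplied by
\eqref{rec} itself.

\begin{theorem}\label{lagr}
The iteration sequence of any $r$-expansion of a quadratic surd takes only
finitely many values.
\end{theorem}

\begin{proof}
Let $z$ be the surd and $w\neq z$ its conjugate over $\Q(i)$. Choose a nonzero
$c\in\G$ such that $c(x-zy)(x-wy)$ has coefficients in $\G$. This form is
$Q_0$, with $d=c(z-w)\neq0$. By Proposition~\ref{key} the $c_n$ lie in a
bounded, hence finite, subset of $\G$. Multiplying \eqref{rec} by $z_{n+1}^2$
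we get
$$c_{n+1}z_{n+1}^2-dz_{n+1}+c_n=0 .$$
So each $z_{n+1}$ is a root of one of finitely many nonzero polynomials.
\end{proof}

\begin{corollary}[Dani and Nogueira]
Let $r<1$, and let $f:\C'\to\G$ satisfy $|\zeta-f(\zeta)|\leq r$ for all
$\zeta\in\C'$. The expansion of $z\in\C'$ defined by $a_n=f(z_n)$ is
eventually periodic exactly when $z$ is a quadratic surd.
\end{corollary}

\begin{proof}
If $z$ is a quadratic surd then two of the $z_n$ coincide, by
Theorem~\ref{lagr}. Since $z_n$ determines $a_n$ and $z_{n+1}$, the expansion
is eventually periodic.

Conversely, let $k\geq1$ and $a_{n+k}=a_n$ for all $n\geq m$. By \eqref{close}
we have $z_{m+k}=z_m$. Write $g=g_m\cdots g_{m+k-1}$ as
$g(x,y)=(\alpha x+\beta y,\gamma x+\delta y)$, with coefficients in $\G$. By
\eqref{lin}, $L_m\circ g=\lambda L_m$ with $0<|\lambda|<1$, that is,
$$\alpha-\gamma z_m=\lambda,\qquad \beta-\delta z_m=-\lambda z_m .$$
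As $\lambda\notin\G$ we have $\gamma\neq0$, and eliminating $\lambda$ gives
$\gamma z_m^2+(\delta-\alpha)z_m-\beta=0$. Since $z$ lies in $\Q(i)(z_m)$ but
not in $\Q(i)$, it is a quadratic surd.
\end{proof}

\end{document}
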